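\documentclass[amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Leptogenesis via stimulated sneutrino decay
\\
with supersymmetric neutrino see-saw}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The final lepton number of multiscalar leptogenesis
is derived analytically, without assuming homogeneous fields.
If the right-handed sneutrino $\tilde N$ starts with
an amplitude $N_0 \gg M_N/h_\nu$,
its decay into the quanta of the $\tilde L H_u$ direction $\phi$
is strongly stimulated,
while the fermionic decay with the opposite lepton number is not.
A monotonic energy is found for the nonlinear period,
and a logarithmic inequality for the subsequent kinetic period.
They show that the lepton number left in the end
equals the conserved $R$ charge,
up to an explicit error of order $(M_N/h_\nu N_0)^{1/4}$
with a logarithmic factor.
Thus the $\tilde N$ asymmetry is not lost.
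Its transfer fraction, known so far from numerical solutions
for homogeneous fields, tends to unity for any initial orbit
with nonzero charge.
The derivation assumes a Boltzmann description at weak nonlinearity
and a large $\phi$ background shielding the $\phi$ quanta from the plasma.
\end{abstract}
\maketitle

The baryon asymmetry of the universe may originate
in a lepton asymmetry \cite{FY},
and supersymmetry offers scalar condensates
as an efficient source of it \cite{AD,DRT}.
Senami and Yamamoto \cite{SY} found that in the see-saw model
the right-handed sneutrino $\tilde N$
and the field $\phi$ along $\tilde L H_u$
exchange asymmetries during their coherent evolution.
In their scenario only the share held by $\phi$ survives,
since the two decay modes of $\tilde N$ have equal widths
and opposite lepton numbers.
They obtained the required asymmetry numerically
for a reheating temperature $T_{\rm R} \sim 10^9 {\rm GeV}$.
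Senami and Takayama \cite{ST} showed that $\tilde N$ itself
drives $\phi$ to a large value, and they reached much lower $T_{\rm R}$.
The fraction $\epsilon$ of the asymmetry inherited by $\phi$
was left as a factor to be found numerically.
Both works follow homogeneous fields,
and treat the decay of $\tilde N$ as in the vacuum.
In this letter we allow the fields to fragment arbitrarily,
and include the quantum statistics and inverse decays.
We derive a bound on $|\epsilon - 1|$
which vanishes in the limit of large initial amplitude.
It is given in Eqs. (\ref{main}) and (\ref{delta}).

Several ingredients are known.
The cancellation between the two decay modes
is lifted by thermal statistics at temperatures near $M_N$,
as used in soft leptogenesis \cite{soft}
and for the $\tilde N$ condensate by Allahverdi and Drees \cite{AllD}.
The resonant decay of $\tilde N$ was discussed in Refs. \cite{PM,AllD},
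and the charge transfer between condensates through a thermal bath
in Ref. \cite{DHM}.
Stimulated decay in the expanding universe
has been computed in many settings \cite{KMS,KLS,MY,BWXX},
and lattice studies show that trilinear couplings
raise the pressure for a limited period \cite{lattice}.
The new point here is a bound on the surviving $\tilde N$ population
which holds with back reaction for every momentum distribution,
and the determination of the lepton number following from it.

We keep the chiral superfields $N$ and $\phi$ of Refs. \cite{SY,ST},
with $L H_u = \phi^2/2$ and
\begin{equation}
W = \frac{M_N}{2} N N + \frac{h_\nu}{2} N \phi \phi .
\label{W}
\end{equation}
The scalar potential is $V = |F_N|^2 + |F_\phi|^2$ with
\begin{equation}
F_N = M_N \tilde N + \frac{h_\nu}{2} \phi^2 , \quad
F_\phi = h_\nu \tilde N \phi .
\end{equation}
The model has an $R$ symmetry.
The charges of $\tilde N$ and $\phi$ are $1$ and $1/2$,
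and those of their fermionic partners $N$ and $\psi$ are $0$ and $-1/2$.
In terms of the asymmetries $n_a$,
the $R$ charge and lepton number densities are
\begin{equation}
q = n_{\tilde N} + \frac{n_\phi - n_\psi}{2} , \quad
n_L = \frac{n_\phi + n_\psi}{2} .
\end{equation}
The scalar part of $q$ is the slowly varying combination
noticed in Refs. \cite{SY,ST}.
Since
\begin{equation}
n_L = q - n_{\tilde N} + n_\psi ,
\label{sumrule}
\end{equation}
the final $n_L$ can differ from $q$ only through the production of fermions.
Our task is to show that few of them are produced.

The universe is dominated by the inflaton oscillation, with $H = 2/(3t)$.
The dilute plasma is colder than $M_N$,
and its energy input to $N$ and $\phi$ is neglected.
As in Ref. \cite{ST}, the Hubble-induced $A$ and $B$ terms
vanish after inflation, and the weak-scale terms are omitted.
We return to the latter at the end.
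The energy density and pressure of the $N$ and $\phi$ multiplets,
averaged over space, are denoted by $\rho$ and $P$.

\begin{flushleft}
{\bf (i) Oscillation epoch:} $H > H_{\rm tr}$
\end{flushleft}

The charge $q$ is generated at the onset of oscillation
by $R$-violating terms, which then redshift away.
We define the transition time $t_{\rm tr}$ by $h_\nu^2 \rho = M_N^4$,
where all the terms of $V$ can be comparable.
The earlier history enters only through two numbers $N_0$ and $r$,
\begin{equation}
\bar\rho \equiv \rho(t_{\rm tr}) \frac{t_{\rm tr}^2}{t^2} = H^2 N_0^2 ,
\quad q = r \frac{\bar\rho}{M_N} .
\label{N0r}
\end{equation}
Then
\begin{equation}
H_{\rm tr} = \eta M_N , \quad \eta \equiv \frac{M_N}{h_\nu N_0} .
\end{equation}
We consider $\eta \ll 1$ at fixed $r$ and fixed
\begin{equation}
x \equiv \frac{h_\nu}{\eta}
\simeq \left( \frac{\tilde m}{10^{-3} {\rm eV}} \right)
\left( \frac{N_0}{3 \times 10^{16} {\rm GeV}} \right) ,
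\end{equation}
where $\tilde m = h_\nu^2 (174 {\rm GeV})^2 / M_N$
is the see-saw mass due to $N$.
Corrections of relative order $\eta$ are dropped.

The initial state may have both fields large \cite{SY},
or only $\tilde N$ \cite{ST}.
In the second case $\tilde N$ moves freely on an ellipse
for $M_N \gg H \gg H_{\rm tr}$.
Then $N_0$ is of the order of its amplitude at $H \sim M_N$,
and $|r|$ ranges from 0 for a line to 1 for a circle.
For instance, let the real and imaginary parts of $\tilde N$
have the masses squared $M_N^2 - c_{\rm R,I} H^2$.
The solutions dominating after inflation are
$t^{-1/2} J_{\nu_{\rm R,I}} (M_N t)$
with $\nu_{\rm R,I}^2 = 1/4 + 4 c_{\rm R,I}/9 > 0$.
Their late form is
$(B_{\rm R,I}/t) \cos ( M_N t - \pi \nu_{\rm R,I}/2 - \pi/4 )$, which gives
\begin{equation}
|r| = \frac{2 |B_{\rm R} B_{\rm I}|}{B_{\rm R}^2 + B_{\rm I}^2}
\left| \sin \frac{\pi ( \nu_{\rm R} - \nu_{\rm I} )}{2} \right| .
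\end{equation}
After $t_{\rm tr}$ these $H^2$ terms change $r$
only by $\int dt \, H^2/M_N \sim \eta$.
The $NNNN$ term used in Ref. \cite{ST} is another possible source.

\begin{flushleft}
{\bf (ii) Transition epoch:} $H_{\rm tr} \geq H > H_1$
\end{flushleft}

Both fields are of order $M_N/h_\nu$ at $H \sim H_{\rm tr}$.
In the homogeneous solutions they subsequently decrease as
$|\tilde N| \propto H$ and $|\phi| \propto H^{1/2}$,
with $\tilde N$ oscillating at the frequency $M_N$ \cite{SY,ST}.
Such a motion cannot persist for $\eta \ll 1$.
A fluctuation with momentum $p \simeq M_N/2$ obeys
\begin{equation}
\delta\ddot\phi + p^2 \delta\phi
+ h_\nu M_N \tilde N \delta\phi^* \simeq 0 .
\end{equation}
For the component $\tilde N \propto {\rm e}^{-i M_N t}$,
with number density $n = 2 M_N |\tilde N|^2$,
the amplitude grows at the rate
$[ h_\nu^2 |\tilde N|^2 - ( p - M_N/2 )^2 ]^{1/2}$.
Integration across the band with $\dot p = - H p$
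gives the familiar occupation number $f$ \cite{KLS,MY},
\begin{equation}
\ln f \simeq \frac{\pi h_\nu^2 n}{M_N^2 H}
\sim \frac{1}{\eta} \frac{H}{H_{\rm tr}} .
\label{gain}
\end{equation}
This exponent is several hundred for $\eta \sim 10^{-3}$,
as in the example of Ref. \cite{ST},
far more than is needed to exhaust the condensate.
Hence the inhomogeneous modes have to be included.

We need not solve this nonlinear problem.
It is enough to know that the comoving energy cannot grow.
With $\Phi_N = \tilde N$, $\Phi_\phi = \phi$ and the scale factor $a$, define
\begin{eqnarray}
K_b &=& \langle | \dot\Phi_b |^2 \rangle , \quad
G_b = \langle | \nabla \Phi_b |^2 \rangle / a^2 ,
\nonumber \\
J &=& \langle | \tilde N |^2 + | \phi |^2 / 2 \rangle .
\end{eqnarray}
The pressure is $P = \sum_b ( K_b - G_b/3 ) - \langle V \rangle$.
Virial relations are a standard tool for such systems \cite{LA},
and here we weight the fields by their $R$ charges.
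Under $\tilde N \to \lambda \tilde N$ and $\phi \to \lambda^{1/2} \phi$,
the terms $|F_N|^2$ and $|F_\phi|^2$ scale as $\lambda^2$ and $\lambda^3$.
The field equations therefore give
\begin{eqnarray}
\frac{1}{2} ( \ddot J + 3 H \dot J )
&=& K_N - G_N + \frac{1}{2} ( K_\phi - G_\phi )
\nonumber \\
&-& \left\langle |F_N|^2 + \frac{3}{2} |F_\phi|^2 \right\rangle .
\end{eqnarray}
The right side equals $P - \Pi$, where
\begin{equation}
\Pi = \frac{1}{2} K_\phi + \frac{2}{3} G_N + \frac{1}{6} G_\phi
+ \frac{1}{2} \langle |F_\phi|^2 \rangle \geq 0 .
\label{Pi}
\end{equation}
Inserting this in $d ( t^2 \rho ) / dt = - 2 t P$, we find
\begin{equation}
\frac{d}{dt} \left( t^2 \rho + t \dot J + J \right) = - 2 t \Pi \leq 0 .
\label{mono}
\end{equation}
This is exact for any classical configuration.

The terms with $J$ are small.
If $h_\nu |\phi| \geq M_N$ we have $M_N |\tilde N| \leq |F_\phi|$,
and otherwise $M_N |\tilde N| \leq |F_N| + M_N^2 / 2 h_\nu$.
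Together with $h_\nu |\phi|^2 / 2 \leq |F_N| + M_N |\tilde N|$,
this gives $J \lesssim M_N^2 / h_\nu^2 = \eta^2 N_0^2$
for $h_\nu^2 \rho \lesssim M_N^4$.
Then $t |\dot J| \leq 2 t ( \rho J )^{1/2} \lesssim \eta N_0^2$,
while $t^2 \bar\rho = 4 N_0^2 / 9$.
Consequently, the system leaves this epoch with
\begin{equation}
\rho \leq \bar\rho , \quad q = r \bar\rho / M_N .
\label{exit}
\end{equation}
We take the end of the epoch at $H_1 = \xi H_{\rm tr}$,
where $\xi$ is a small fixed number, and set $a = 1$ there.

\begin{flushleft}
{\bf (iii) Stimulated decay epoch:} $H_1 \geq H > H_2$
\end{flushleft}

The nonlinearity is now weak, $h_\nu^2 \rho / M_N^4 \leq \xi^2$.
We use the units $M_N = 1$ until Eq. (\ref{main}).
Two physical assumptions are made.

(A) The system is a statistically homogeneous and isotropic gas
obeying the Boltzmann equations, together with a slowly varying
$\phi$ background.
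This is the usual description after rescattering \cite{MT},
taken at leading order in $\xi$.
The numbers of sneutrinos and of fermions change
through the decays $\tilde N \to \phi \phi$
and $\tilde N \to \bar\psi \bar\psi$,
their conjugates and their inverses.
Each mode has the vacuum width
\begin{equation}
\Gamma = h_\nu^2 / 32 \pi .
\end{equation}
The occupation numbers $f(p)$ of $\phi$ and $g(E)$ of $\tilde N$ satisfy
\begin{eqnarray}
( \partial_t - H p \partial_p ) f
&=& \frac{2 \Gamma}{p^2} \int_{1/4p}^\infty \! dp'
[ g ( 1 + f + f' ) - f f' ]
\nonumber \\
&+& C ,
\label{Boltz}
\end{eqnarray}
where $f' = f(p')$, $g = g( p + p' )$,
and $C$ stands for all the other processes.
The antiparticles obey the same equation.
The distributions at $H_1$ are arbitrary, subject to Eq. (\ref{exit}).

(B) In the shell $1/\sqrt{12} \leq p \leq 1/2$
the other processes remove the quanta slowly during this epoch,
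\begin{equation}
C \geq - \gamma f , \quad \gamma = 2 H + \kappa(t) h_\nu^2 \rho ,
\label{gamma}
\end{equation}
where $\kappa \geq 0$,
and $\bar\kappa \equiv \int \kappa \, d \ln a / 6$
stays bounded as $\eta \to 0$.
The ground for (B) is the large background
$|\phi| \sim ( H / H_{\rm tr} )^{1/2} / h_\nu$,
whose presence we take over from Refs. \cite{SY,ST}.
It makes the weak gauge and top multiplets much heavier than $M_N$,
so that the $\phi$ quanta decouple from the plasma.
The four-scalar collisions have rates of order $( h_\nu^2 \rho )^2$
by power counting, which suggests $\kappa \lesssim \xi^2 a^{-3}$
and $\bar\kappa \ll 1$.

The idea is as follows.
Slow sneutrinos make $\ln ( 1 + f )$ grow in the shell,
unless enough hard $\phi$ quanta are present for inverse decays.
This logarithm cannot grow much at finite energy.
Hence a good part of the energy must be relativistic,
and it is removed by the redshift.

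Put $\ell = \ln ( 1 + f )$.
We divide Eq. (\ref{Boltz}) by $1 + f$,
drop the positive term $g f' / ( 1 + f )$, and use $f < 1 + f$.
The result is linear in $g$ and $f'$,
\begin{equation}
( \partial_t - H p \partial_p ) \ell
\geq \frac{2 \Gamma}{p^2} \int_{1/4p}^\infty dp' ( g - f' ) - \gamma .
\label{log}
\end{equation}
For a coherent source at rest, the Boltzmann equation is known
to overestimate the growth exponent by a factor of two \cite{MY}.
This excess is contained in the dropped term.
The $g$ term of Eq. (\ref{log}) gives $\ell = 32 \pi^2 \Gamma n / H$
in that case, which is just Eq. (\ref{gain}).

A sneutrino with momentum $k$ and energy $E = \sqrt{1 + k^2}$
decays into momenta between
\begin{equation}
p_\pm (k) = ( E \pm k ) / 2 , \quad 4 p_+ p_- = 1 .
\end{equation}
We parametrize the shell by $p = p_- (k)$ with $0 \leq k \leq 1/\sqrt{3}$,
so that $dk/dp = - E/p$, and choose the weight
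\begin{equation}
w(p) = ( 1 - 3 k^2 ) E , \quad
\frac{dw}{dp} = \frac{k ( 5 + 9 k^2 )}{p} .
\label{w}
\end{equation}
It increases from 0 to 1 across the shell, and is set to zero outside.
Its integral
\begin{equation}
Z(k) \equiv \int_{p_-(k)}^{1/2} \frac{w}{p} \, dp
\end{equation}
equals $k - k^3$ for $k \leq 1/\sqrt{3}$, and is constant beyond.
For all $k \geq 0$ it satisfies
\begin{equation}
k - k^3 \leq Z(k) \leq p_+^3 (k) .
\label{Z}
\end{equation}
The first inequality holds since $k - k^3$ is maximal at $k = 1/\sqrt{3}$.
The second follows from $p_+ \geq ( 1 + k )/2$ and
\begin{equation}
( 1 + k )^3 - 8 ( k - k^3 ) = ( 1 + k ) ( 3 k - 1 )^2 \geq 0 .
\end{equation}

Now multiply Eq. (\ref{log}) by $p w$ and integrate over the shell.
By exchanging the order of integration, the collision term becomes
\begin{eqnarray}
&& 2 \Gamma \left[ \int_1^\infty dE \, g Z
- \int_{1/2}^\infty dp' f' Z \right]
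\nonumber \\
&& \geq 2 \Gamma \left[ \int_1^\infty dE \, g ( k - k^3 )
- \int_0^\infty dp' f' p'^3 \right] , \quad
\end{eqnarray}
where $p' = p_+(k)$ in the second integral.
The sneutrinos have $2 \pi^2 \rho = \int dE \, g ( k + k^3 )$
and $2 \pi^2 P = \int dE \, g k^3 / 3$,
while the $\phi$ quanta have $P = \rho / 3$.
Thus the last line is exactly $4 \pi^2 \Gamma ( \rho - 6 P )$
for these two species.
On the left side of Eq. (\ref{log}) we integrate by parts
and drop the negative boundary term $- H \ell(1/2) / 4$.
This leaves $\dot\sigma + 2 H \sigma + H \tau$,
with the integrals over the interior of the shell
\begin{equation}
\sigma = \int p w \, \ell \, dp , \quad
\tau = \int p^2 \frac{dw}{dp} \, \ell \, dp .
\end{equation}

The total weights of these integrals are
\begin{eqnarray}
I_1 &=& \int p w \, dp = \frac{11}{30} - \frac{47}{90 \sqrt{3}}
\simeq 0.0652 ,
\nonumber \\
I_2 &=& \int p^2 \frac{dw}{dp} \, dp = \frac{1}{4} - 2 I_1 \simeq 0.1197 .
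\end{eqnarray}
Equation (\ref{w}) and $p^2 \geq 1/12$ give
$p w \leq 12 p^3$ and $p^2 dw/dp \leq 56 p^3$.
The average of $f$ with either weight is then at most
$( 56 / I_2 ) 2 \pi^2 \rho < 10^4 \rho$.
From here on $\sigma$ and $\tau$ are summed over particles and antiparticles.
The concavity of the logarithm gives
\begin{eqnarray}
&& 0 \leq \sigma \leq 2 I_1 ( \Lambda - 1 ) , \quad
\tau \leq 2 I_2 ( \Lambda - 1 ) ,
\nonumber \\
&& \Lambda \equiv 1 + \ln ( 1 + 10^4 \xi^2 / h_\nu^2 ) .
\label{Jensen}
\end{eqnarray}

The remaining components do not spoil the inequality.
The $\psi$ gas has $\rho - 6 P \leq 0$.
So does the background, by Eq. (\ref{Pi}) with $F_N \simeq 0$.
The heavy fermions $N$ contribute to $\rho - 6 P$ at most
$\pi^{-2} \int_0^1 k^2 ( 1 - k^2 ) dk = 2 / 15 \pi^2$
by the Pauli principle.
This adds less than $2 I_1 H$ to $4 \pi^2 \Gamma ( \rho - 6 P )$
provided $5 \Gamma < H$, which is verified below.
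Collecting the terms with $16 I_1 / \pi < 1/3$,
we obtain for the whole system
\begin{equation}
\rho - 6 P \leq
\frac{\dot\sigma + 2 H \sigma + H ( \tau + 6 I_1 )}{4 \pi^2 \Gamma}
+ \frac{\kappa}{3} \rho .
\label{eos}
\end{equation}

The energy equation $\dot\rho + 3 H ( \rho + P ) \leq 0$,
which allows for losses to other fields, is the same as
\begin{equation}
\frac{d}{dt} ( a^{7/2} \rho ) \leq \frac{1}{2} a^{7/2} H ( \rho - 6 P ) .
\end{equation}
With Eq. (\ref{eos}) and $a^{7/2} H = H_1 a^2$, it reads
\begin{eqnarray}
\frac{d}{dt} ( a^{7/2} \rho )
& \leq & \frac{H_1}{8 \pi^2 \Gamma}
\left[ \frac{d}{dt} ( a^2 \sigma ) + a^2 H ( \tau + 6 I_1 ) \right]
\nonumber \\
&+& \frac{\kappa}{6} H a^{7/2} \rho .
\end{eqnarray}
By Eq. (\ref{Jensen}), the time integral of the bracket is at most
$a^2 [ ( 2 I_1 + I_2 ) ( \Lambda - 1 ) + 3 I_1 ] < a^2 \Lambda / 4$.
The last term gives a factor ${\rm e}^{\bar\kappa}$
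by the Gronwall inequality. Therefore
\begin{equation}
\frac{\rho}{\bar\rho} \leq {\rm e}^{\bar\kappa}
\left( a^{-1/2} + \zeta a^{3/2} \right) , \quad
\zeta \equiv \frac{\Lambda \eta}{\pi \xi} .
\label{decay}
\end{equation}
The second term corresponds to the density
at which the exponent (\ref{gain}) falls to about $\Lambda$.

The right side is minimal at $a = ( 3 \zeta )^{-1/2}$,
which defines $t_2$ and $H_2$.
Since $a^3 \rho$ does not increase afterwards, we have for all $t \geq t_2$
\begin{equation}
\rho \leq u \bar\rho , \quad
u \equiv \frac{4}{3} {\rm e}^{\bar\kappa}
\left( \frac{3 \Lambda \eta}{\pi \xi} \right)^{1/4} .
\label{u}
\end{equation}
From $\Gamma / H_1 = x^2 \zeta / 32 \Lambda$ we also find
\begin{equation}
2 \Gamma t_2 = \frac{x^2 ( 3 \zeta )^{1/4}}{72 \Lambda}
\leq \frac{x^2 u}{96 \Lambda} ,
\label{t2}
\end{equation}
so that $5 \Gamma < H_2$ for small $\eta$.
Each sneutrino costs an energy of at least $M_N$.
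Thus almost all of them have disappeared long before their vacuum lifetime,
and the charge $q$ resides in soft $\phi$ modes.

\begin{flushleft}
{\bf (iv) Completion epoch:} $H_2 \geq H$
\end{flushleft}

It remains to count the fermions.
The processes $N \leftrightarrow \phi \psi , \phi^* \bar\psi$
keep their total number, and each decay
$\tilde N \to \bar\psi \bar\psi$ adds two.
We measure comoving numbers in units of $\bar\rho$,
and split the history at $t_3 = t_2 + t_*$, with $t_*$ chosen below.
The production rate per volume is at most $2 \Gamma \rho$.
The number of fermions made before $t_3$ is hence at most
\begin{equation}
2 \Gamma t_2 + 2 \Gamma u t_* .
\label{early}
\end{equation}
(Their production in the classical epochs is a quantum correction
of order $\Gamma / H_1 \propto \eta$.)

After $t_3$, let $S$ be the number of spontaneous decays in one mode,
$D$ the net number of fermionic decays,
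and $X$ the number of inverse decays given by the $f f'$ term.
Pauli blocking gives $D \leq S$.
Equation (\ref{Boltz}) shows that the net number of bosonic decays
is at least $S - X$.
The net decays of both kinds add up to the number of sneutrinos
and antisneutrinos at $t_3$, which is at most $u$. Hence
\begin{equation}
2 D \leq D + S \leq u + X .
\label{late}
\end{equation}
The inverse decays require $4 p p' \geq 1$.
Inserting $( 4 p p' )^3 \geq 1$, their rate per volume is bounded as
\begin{equation}
\frac{\Gamma}{2 \pi^2} \sum_{\phi , \phi^*}
\int_{4 p p' \geq 1} f f' \, dp \, dp' \leq 128 \pi^2 \Gamma \rho^2 .
\end{equation}
With Eq. (\ref{u}) and $\bar\rho = 4 N_0^2 / 9 t^2$, this gives
\begin{equation}
X \leq 128 \pi^2 \Gamma u^2 \int_{t_*}^\infty \bar\rho \, dt
= \frac{512 \pi^2 \Gamma u^2 N_0^2}{9 t_*} .
\end{equation}
The choice $t_* = ( 16 \pi / 3 ) u^{1/2} N_0$ then yields
$2 \Gamma u t_* + X \leq ( 2/3 ) x u^{3/2}$.

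In the end $n_{\tilde N} = 0$,
and $| n_\psi |$ cannot exceed the sum
of Eqs. (\ref{early}) and (\ref{late}).
Restoring $M_N$ in Eq. (\ref{sumrule}), we arrive at the main result.
Under the assumptions (A) and (B),
the final lepton number satisfies
\begin{equation}
| n_L - q | \leq \delta \, \frac{H^2 N_0^2}{M_N} ,
\label{main}
\end{equation}
\begin{equation}
\delta = u \left( 1 + \frac{2}{3} x u^{1/2} \right)
+ \frac{x^2 u}{96 \Lambda} ,
\label{delta}
\end{equation}
whatever happens in the transition epoch.
The transfer fraction $\epsilon = n_L / q$ of Ref. \cite{ST}
obeys $| \epsilon - 1 | \leq \delta / |r|$,
and $\delta$ vanishes as $( \Lambda \eta )^{1/4}$ for $\eta \to 0$.
This holds for every fixed $x$, and so for every see-saw mass $\tilde m$.
Conversely, the asymmetries $n_L = - n_{\tilde N}$
generated by the cross coupling $M_N h_\nu \tilde N^* \phi \phi$ alone
carry no $R$ charge, and they are erased in the same limit.

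We evaluate the entropy density at reheating as
$s = 4 H^2 M_{\rm P}^2 / T_{\rm R}$
with $M_{\rm P} = 2.4 \times 10^{18} {\rm GeV}$,
and use $n_B = - ( 8/23 ) n_L$ \cite{HT}. Then
\begin{eqnarray}
\frac{n_B}{s} &=& - \frac{2}{23} \, r'
\frac{N_0^2 T_{\rm R}}{M_N M_{\rm P}^2}
\nonumber \\
& \simeq & - 6 \times 10^{-11} \, r'
\left( \frac{N_0}{2 \times 10^{16} {\rm GeV}} \right)^2
\left( \frac{T_{\rm R}}{10^{-5} M_N} \right) \qquad
\label{nB}
\end{eqnarray}
with $| r' - r | \leq \delta$.
The leading term is fixed by the first epoch.
It does not depend on the phase of the exchange
$\tilde N \leftrightarrow \tilde L$
or on the random seed of $\phi$,
which affect the homogeneous results \cite{SY,ST}.

As an example, take $M_N = 10^8 {\rm GeV}$,
$N_0 = 2 \times 10^{16} {\rm GeV}$ and $h_\nu = 5 \times 10^{-5}$.
This gives $\eta = 10^{-4}$, $x = 0.5$
and $\tilde m \simeq 8 \times 10^{-4} {\rm eV}$.
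With $\xi = 0.3$ and $\bar\kappa \ll 1$ we have
$\Lambda \simeq 28$, $u \simeq 0.41$ and $\delta \simeq 0.50$.
For $r \simeq -1$ the sign is thus determined,
and the observed $n_B / s \simeq 9 \times 10^{-11}$
corresponds to $T_{\rm R} \simeq ( 1 - 3 ) \times 10^3 {\rm GeV}$.
The plasma temperature at the transition,
$( T_{\rm R}^2 H_{\rm tr} M_{\rm P} )^{1/4} \sim 10^7 {\rm GeV}$,
is below $M_N$ as required.
For large $x$ the estimate of $X$ is wasteful.
If one further neglects the back reaction of the fermions,
as in a friction treatment of the decay,
each fermionic decay removes at least $M_N$ from the scalars for good.
The first term of Eq. (\ref{delta}) is then replaced by $2 u$.
This gives $\delta \simeq 0.6$ for the same $M_N$ and $N_0$
with $\tilde m \simeq 0.05 {\rm eV}$.

The kinetic inequality extends to three lepton doublets.
The operators $L H_u L H_u$ induced by much heavier right-handed neutrinos
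respect the $R$ symmetry.
Let $h_\parallel$ and $h_\perp$ be the Yukawa couplings of $N$
along and transverse to the flavor of the background.
The light fields couple through
$N ( h_\parallel \delta\phi^2 / 2 + h_\perp L_\perp \delta\phi / \sqrt{2} )$.
The corresponding symmetric matrix $Y$ has
${\rm Tr} \, Y^\dagger Y = |h_\parallel|^2 + |h_\perp|^2 = h_\nu^2$
for any flavor direction.
Now $f$ is a $3 \times 3$ density matrix.
With the positive matrix $Q = Y^\dagger f'^{\rm T} Y$,
the collision term for $\ell = {\rm Tr} \ln ( 1 + f )$ contains
\begin{equation}
g h_\nu^2 + {\rm Tr} \left[ \frac{g - f}{1 + f} Q \right]
\geq h_\nu^2 ( g - {\rm Tr} f' ) ,
\end{equation}
and flavor oscillations drop out of the trace.
This is Eq. (\ref{log}) again.
Since $\ell \leq 3 \ln ( 1 + {\rm Tr} f )$,
Eq. (\ref{decay}) holds with $\zeta$ replaced by $3 \zeta$.

The limitations should be stated clearly.
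The assumptions (A) and (B) are supported by power counting,
but are not derived from the full gauge theory.
The bound covers the worst case and converges slowly.
It is informative only for $|r| > \delta$,
and gives no useful constraint on the particular numerical examples
of Refs. \cite{SY,ST}.
Finally, the weak-scale $A$, $B$ and $\mu$ terms have been omitted.
At reheating temperatures as low as in our example,
they can act on the condensates before the thermal effects do.
Equation (\ref{nB}) then presupposes that they are suppressed
while $\phi$ is large, as may happen with gauge mediation
and a dynamically generated $\mu$ term.
This late stage is not analyzed here.

To summarize, we have followed multiscalar leptogenesis
beyond the homogeneous approximation.
The $R$ symmetry of the see-saw superpotential conserves the charge
and prevents the comoving energy from growing in the nonlinear epoch.
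The stimulated decay $\tilde N \to \phi \phi$ then keeps
a sizable part of the energy relativistic, until the redshift has left
too little of it to sustain the sneutrinos.
This happens before the fermionic decay becomes effective.
Within the kinetic description,
the whole $R$ charge therefore ends up as lepton number
for $h_\nu N_0 \gg M_N$,
with the error bounded by Eq. (\ref{delta}).

\begin{thebibliography}{99}

\bibitem{FY}
M. Fukugita and T. Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).

\bibitem{AD}
I. Affleck and M. Dine, Nucl. Phys. B {\bf 249}, 361 (1985).

\bibitem{DRT}
M. Dine, L. Randall, and S. Thomas, Nucl. Phys. B {\bf 458}, 291 (1996).

\bibitem{SY}
M. Senami and K. Yamamoto, arXiv:hep-ph/0210073.

\bibitem{ST}
M. Senami and T. Takayama, arXiv:0708.2238.

\bibitem{soft}
Y. Grossman, T. Kashti, Y. Nir, and E. Roulet, arXiv:hep-ph/0307081;
G. D'Ambrosio, G. F. Giudice, and M. Raidal, arXiv:hep-ph/0308031.

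\bibitem{AllD}
R. Allahverdi and M. Drees, Phys. Rev. D {\bf 69}, 103522 (2004).

\bibitem{PM}
M. Postma and A. Mazumdar, arXiv:hep-ph/0304246.

\bibitem{DHM}
V. Domcke, K. Harigaya, and K. Mukaida, arXiv:2205.00942.

\bibitem{KMS}
N. Kaiser, R. A. Malaney, and G. D. Starkman, arXiv:hep-ph/9302261.

\bibitem{KLS}
L. Kofman, A. Linde, and A. A. Starobinsky,
Phys. Rev. D {\bf 56}, 3258 (1997).

\bibitem{MY}
T. Moroi and W. Yin, arXiv:2011.12285.

\bibitem{BWXX}
N. Bernal, Q.-f. Wu, X.-J. Xu, and Y. Xu, arXiv:2601.20939.

\bibitem{lattice}
J. F. Dufaux, G. N. Felder, L. Kofman, M. Peloso, and D. Podolsky,
arXiv:hep-ph/0602144;
S. Antusch, K. Marschall, and F. Torrenti, arXiv:2507.13465.

\bibitem{LA}
K. D. Lozanov and M. A. Amin, arXiv:1608.01213.

\bibitem{MT}
R. Micha and I. I. Tkachev, Phys. Rev. D {\bf 70}, 043538 (2004).

\bibitem{HT}
J. A. Harvey and M. S. Turner, Phys. Rev. D {\bf 42}, 3344 (1990).

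\end{thebibliography}

\end{document}
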